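\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\title{\bf Poisson bounds for the Dirichlet-to-Neumann semigroup
by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the complex-time Poisson bounds of ter Elst and
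Ouhabaz for the Dirichlet-to-Neumann semigroup on a bounded smooth domain
in $\Ri^d$. It rests on a Caccioppoli inequality for the Robin problem and
uses no pseudo-differential calculus. The power of $1/\cos(\arg z)$ in the
bound is lowered from $2d(d+1)$ to $d+4$.
\end{abstract}

\section{Introduction}

Pointwise bounds on a heat kernel in complex time allow one to transfer
holomorphy and functional calculus from $L_2$ to $L_p$, see \cite{DR}.
For second-order elliptic operators the natural bounds are Gaussian.
The Dirichlet-to-Neumann operator is non-local and of order one, and there
the model is the Poisson kernel of a half-space. The purpose of this note
is to derive bounds of Poisson type directly from the underlying boundary
value problem.

Throughout, $\Omega \subset \Ri^d$ is a bounded connected open set with
$C^\infty$-boundary $\Gamma$, and $d \geq 2$. The boundary carries the
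surface measure and may be disconnected. The Dirichlet-to-Neumann operator
$\cn$ in $L_2(\Gamma)$ is given by the rule that $\varphi \in D(\cn)$ and
$\cn \varphi = \psi$ precisely when some $u \in W^{1,2}(\Omega)$ satisfies
$\Tr u = \varphi$ and
\begin{equation} \label{edef}
\int_\Omega \nabla u \cdot \nabla v = \int_\Gamma \psi \, v
\qquad \mbox{for all } v \in W^{1,2}(\Omega).
\end{equation}
Here the dot product is bilinear, and we omit $\Tr$ in integrals over
$\Gamma$. The operator $\cn$ is self-adjoint and positive. We write
$S_z = e^{-z\cn}$ for $\RRe z \geq 0$. The main result is the following.

\begin{thm} \label{tmain}
If $\RRe z > 0$, then $S_z$ has a smooth kernel $K_z$. There is a constant
$c > 0$, depending only on $\Omega$, such that
\[
|K_z(x,y)| \leq c \, (\cos\theta)^{-(d+4)} \,
  (|z| \wedge 1)^{-(d-1)} \Big( 1 + \frac{|x-y|}{|z|} \Big)^{-d}
\]
whenever $x,y \in \Gamma$ and $\RRe z > 0$, with $\theta = \arg z$.
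\end{thm}

This contains Theorem~1.1 of ter Elst and Ouhabaz \cite{EO1}, which is the
same estimate with the larger exponent $2d(d+1)$ in place of $d+4$.
No exponent below $d-1$ is possible, see Remark~\ref{rsharp}.
(If $\Omega$ is an interval of length $L$, then $K_z$ takes the values
$\frac12(1 \pm e^{-2z/L})$ and the estimate is immediate, without any power
of $\cos\theta$.)

We also recover the other two kernel bounds of \cite{EO1}. The one for
derivatives is Theorem~\ref{tder} below. For the one with a potential, let
$0 \leq V \in L_\infty(\Omega)$ and define $\cn_V$ by adding
$\int_\Omega V u v$ to the left hand side of (\ref{edef}). This operator is
self-adjoint and positive too.

\begin{thm} \label{tpot}
Let $0 \leq V \in L_\infty(\Omega)$ and $\lambda_1 = \min \sigma(\cn_V)$.
Then there is a $c > 0$ such that for every $t > 0$ the operator
$e^{-t\cn_V}$ has a kernel $K^V_t$ with
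\[
0 \leq K^V_t(x,y) \leq c \, e^{-\lambda_1 t} \, (t \wedge 1)^{-(d-1)}
   \Big( 1 + \frac{|x-y|}{t} \Big)^{-d}
\qquad (x,y \in \Gamma).
\]
\end{thm}

The proof in \cite{EO1} treats $\cn$ as a pseudo-differential operator and
estimates iterated commutators of $S_z$ with multiplication operators.
It needs the Coifman--Meyer theorem and, for complex time, the semigroups
generated by high powers of $\cn + I$ together with repeated subordination.
Gimperlein and Grubb \cite{GG} used the parameter-dependent
pseudo-differential calculus instead and obtained the exponent $(7d+15)/2$.
The commutator method was later extended to $C^{1+\kappa}$-domains and
variable coefficients \cite{EO2}, \cite{EO4}. In that setting complex time
is reached in \cite{EO3} by enlarging a sector step by step, with no explicit
dependence on $\theta$. These papers cover operators and domains which we do
not treat: our argument needs both the differential equation in $\Omega$ and
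a smooth boundary.

The idea of the present proof is as follows. The kernel $G_\lambda$ of
$(\lambda + \cn)^{-1}$ is the restriction to $\Gamma \times \Gamma$ of the
Green function for the Robin condition $\partial_\nu u + \lambda u = 0$.
Using this condition once in each variable gives, off the diagonal,
\[
G_\lambda(x,y) = \lambda^{-2} \, \partial_{\nu_x} \partial_{\nu_y} G_\lambda(x,y).
\]
A mixed second derivative of a Green function should be of size
$|x-y|^{-d}$. This turns out to be true uniformly in $|\lambda|$, because
the Caccioppoli inequality for tangential derivatives does not depend on
$|\lambda|$. The inverse Laplace transform of $\lambda^{-2} |x-y|^{-d}$ is
$z \, |x-y|^{-d}$, which is exactly the tail of the Poisson kernel.
Real and complex time are handled in one step.

The individual tools are classical. The link between $\cn$ and the Robin
problem is used for instance in \cite{AM} and, for complex parameters, in
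\cite{BKL}. Differentiating along the boundary is Nirenberg's method
\cite{Nir}. Passing from local estimates to Green function bounds by duality
is a standard device, see \cite{HK} and, for Robin conditions, \cite{CK}.
Estimates which are uniform in a positive Robin parameter can be found in
\cite{ACGG} and \cite{DDE}. What we add is the combination of these tools
for a complex parameter, and the observation that it yields the sharp
off-diagonal decay of $K_z$.

In Section~\ref{Sdiag} we record the easy uniform bound on $K_z$.
Section~\ref{Slocal} contains the local estimate for the Robin problem, and
Theorem~\ref{tmain} is proved in Section~\ref{Spoisson}. The last two
sections, on derivatives and on potentials, are not needed for the main
theorem. The letter $c$ denotes a positive constant which may change from
line to line. It never depends on $\lambda$, on the time, on points or radii,
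or on the functions being estimated.

\section{Uniform bounds} \label{Sdiag}

Apart from basic facts on Sobolev spaces we quote only the textbook
regularity theorem for the Neumann problem (see \cite{McL}, Chapter~4, in
particular Theorem~4.18). It involves no parameter.

\begin{thm} \label{treg}
Let $n \in \Ni_0$ and let $U \subset \Ri^d$ be open. Suppose that
$u \in W^{1,2}(\Omega)$ and $\psi \in L_2(\Gamma)$ satisfy
$\int_\Omega \nabla u \cdot \nabla v = \int_\Gamma \psi v$ for all
$v \in C_c^\infty(U)$. If $\chi \psi \in H^{n+1/2}(\Gamma)$ for all
$\chi \in C_c^\infty(U)$, then $\chi u \in W^{n+2,2}(\Omega)$ for all such
$\chi$. If in addition $U = \Ri^d$, then
\[
\|u\|_{W^{n+2,2}(\Omega)}
\leq c \, \big( \|\psi\|_{H^{n+1/2}(\Gamma)} + \|u\|_{W^{1,2}(\Omega)} \big).
\]
\end{thm}

Recall also that $(\int_\Omega |\nabla u|^2 + \int_\Gamma |u|^2)^{1/2}$ is an
equivalent norm on $W^{1,2}(\Omega)$. The next lemma follows the usual
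route, via Sobolev embedding and the spectral theorem; compare \cite{EO1},
Lemma~5.2.

\begin{lemma} \label{ldiag}
For each $k \in \Ni_0$ there is a $c > 0$ such that
\begin{equation} \label{eCk}
\|S_t \varphi\|_{C^k(\Gamma)}
\leq c \, (t \wedge 1)^{-k-(d-1)/2} \, \|\varphi\|_2
\end{equation}
for all $t > 0$ and $\varphi \in L_2(\Gamma)$. If $\RRe z > 0$, then $S_z$ has
a kernel $K_z \in C^\infty(\Gamma \times \Gamma)$, and
\begin{equation} \label{ediag}
|K_z(x,y)| \leq c \, (\RRe z \wedge 1)^{-(d-1)} \qquad (x,y \in \Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Set $P = I + \cn$. We claim that
$\|\varphi\|_{H^s(\Gamma)} \leq c_s \|P^s \varphi\|_2$ for all
$s \in \frac12 + \Ni_0$ and $\varphi \in \bigcap_n D(P^n)$.
Let $u$ be as in (\ref{edef}). The choice $v = \overline u$ shows that
$\|u\|_{W^{1,2}(\Omega)} \leq c \, \|P^{1/2}\varphi\|_2$, so the trace theorem
gives the claim for $s = \frac12$. If the claim holds for $s$, then we apply
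it to $\cn\varphi$ and obtain from Theorem~\ref{treg} that
\[
\|\varphi\|_{H^{s+1}(\Gamma)} \leq c \, \|u\|_{W^{s+3/2,2}(\Omega)}
\leq c \, \big( \|P^s \cn \varphi\|_2 + \|P^{1/2}\varphi\|_2 \big)
\leq c \, \|P^{s+1}\varphi\|_2 .
\]
This proves the claim. With $\tau = t \wedge 1$ the spectral theorem now gives
$\|S_t\varphi\|_{H^s(\Gamma)} \leq c \, \tau^{-s} \|\varphi\|_2$ for all
$\varphi \in L_2(\Gamma)$. Choose $s > k + \frac{d-1}{2}$. Then (\ref{eCk})
follows from the rescaled Sobolev inequality
\[
\|\psi\|_{C^k(\Gamma)} \leq c \, \tau^{-k-(d-1)/2}
  \big( \tau^s \, \|\psi\|_{H^s(\Gamma)} + \|\psi\|_2 \big),
\qquad \tau \in (0,1].
\]

Next let $t = \RRe z > 0$. By (\ref{eCk}) there is a smooth map
$x \mapsto \kappa_x$ from $\Gamma$ into $L_2(\Gamma)$ with
$(S_{t/2}\varphi)(x) = (\varphi,\kappa_x)$ and
$\|\kappa_x\|_2 \leq c \, (t \wedge 1)^{-(d-1)/2}$.
Since $S_z = S_{t/2} \, S_{i \IIm z} \, S_{t/2}$ and $S_{t/2}$ is self-adjoint,
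$S_z$ has the kernel
\begin{equation} \label{ekernel}
K_z(x,y) = (S_{i \IIm z} \, \kappa_y, \kappa_x).
\end{equation}
The operator $S_{i \IIm z}$ is unitary, and (\ref{ediag}) follows.
\end{proof}

\section{A local estimate for the Robin problem} \label{Slocal}

In this section $\lambda \in \Ci \setminus (-\infty,0]$. Put
$\sigma = \sigma(\lambda) = \cos(\frac12 \arg\lambda) \in (0,1]$. Then
\begin{equation} \label{esector}
|p + \lambda q| \geq \RRe \big( e^{-\frac i2 \arg\lambda} (p + \lambda q) \big)
= \sigma \, (p + |\lambda| \, q) \qquad (p,q \geq 0).
\end{equation}

We begin with a flat boundary. Write $\xi = (\xi',\xi_d)$ and set
$Q_s = (-s,s)^{d-1} \times (0,s)$ and $T_s = (-s,s)^{d-1} \times \{0\}$.
Define
\[
[u]_s^2 = \int_{Q_s} |\nabla u|^2 + |\lambda| \int_{T_s} |u|^2 .
\]
The point of the next lemma is that it controls $\lambda u$ on the boundary,
whereas the energy $[u]_1$ only contains $|\lambda|^{1/2} u$.

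\begin{lemma} \label{lflat}
Let $n \in \Ni$ and $M \geq 1$. Let $A$ be a smooth real symmetric matrix
function on $\overline{Q_1}$ and $b$ a smooth real function on
$\overline{T_1}$, with $A \geq M^{-1} I$, $b \geq M^{-1}$ and $C^n$-norms at
most $M$. Suppose that $u \in C^\infty(\overline{Q_1})$ satisfies
\begin{equation} \label{eflat}
\divv (A \nabla u) = 0 \mbox{ on } Q_1
\quad \mbox{and} \quad
(A \nabla u)_d = \lambda \, b \, u \mbox{ on } T_1 .
\end{equation}
Then
\[
\|\lambda u\|_{W^{n-1,2}(T_{2^{-n}})} \leq c \, \sigma^{-n} \, [u]_1 ,
\]
where $c$ depends only on $d$, $n$ and $M$.
\end{lemma}

\begin{proof}
All multi-indices in this proof are tangential, that is, $\alpha_d = 0$.
For $j \in \{0,\ldots,n\}$ set
$E_j = \sum_{|\alpha| \leq j} [\partial^\alpha u]_{2^{-j}}$.

\smallskip\noindent{\bf Step 1}\hspace{5pt}
We show that $E_{j+1} \leq c \, \sigma^{-1} E_j$ if $j < n$.
Only the terms with $|\alpha| = j+1$ need an argument. Fix such an $\alpha$,
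put $w = \partial^\alpha u$, and abbreviate $Q = Q_{2^{-j}}$ and
$T = T_{2^{-j}}$. Write
\[
\partial^\alpha (A \nabla u) = A \nabla w + F
\quad \mbox{and} \quad
\partial^\alpha (b \, u) = b \, w + f .
\]
By the Leibniz rule $F$ and $f$ involve only $\nabla \partial^\beta u$ and
$\partial^\beta u$, respectively, with $|\beta| \leq j$. Moreover, $w$ is a
component of $\nabla \partial^\beta u$ for some $\beta$ with $|\beta| = j$.
Hence
\begin{equation} \label{elower}
\|w\|_{L_2(Q)} + \|F\|_{L_2(Q)} + |\lambda|^{1/2} \, \|f\|_{L_2(T)}
\leq c \, E_j .
\end{equation}
Fix $\eta \in C_c^\infty((-2^{-j},2^{-j})^d)$ with $0 \leq \eta \leq 1$ and
$\eta = 1$ on $(-2^{-j-1},2^{-j-1})^d$. Apply $\partial^\alpha$ to both
equations in (\ref{eflat}), multiply by $\eta^2 \overline w$ and integrate by
parts. The result is
\begin{multline*}
\int_Q \eta^2 A \nabla w \cdot \nabla \overline w
   + \lambda \int_T \eta^2 \, b \, |w|^2 \\
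= - \int_Q \eta^2 F \cdot \nabla \overline w
  - 2 \int_Q \eta \, \overline w \, (A \nabla w + F) \cdot \nabla \eta
  - \lambda \int_T \eta^2 f \, \overline w .
\end{multline*}
Let $J^2 = \int_Q \eta^2 |\nabla w|^2 + |\lambda| \int_T \eta^2 |w|^2$.
By (\ref{esector}) the modulus of the left hand side is at least
$M^{-1} \sigma J^2$. By (\ref{elower}) and the Cauchy--Schwarz inequality,
that of the right hand side is at most $c \, (E_j J + E_j^2)$.
Since $\sigma \leq 1$ we conclude that
$[w]_{2^{-j-1}} \leq J \leq c \, \sigma^{-1} E_j$, as required.
Iteration gives $E_n \leq c \, \sigma^{-n} [u]_1$.

\smallskip\noindent{\bf Step 2}\hspace{5pt}
Let $s = 2^{-n}$ and $G = A \nabla u$. Since
$\partial_d G_d = - \sum_{i<d} \partial_i G_i$, the boundary condition gives
\begin{align*}
(\lambda \, b \, u)(\xi',0)
& = - \int_0^s \frac{d}{dt} \Big( (1 - \tfrac ts) \, G_d(\xi',t) \Big) \, dt \\
& = \int_0^s \Big( \tfrac1s \, G_d
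      + (1 - \tfrac ts) \sum_{i<d} \partial_i G_i \Big)(\xi',t) \, dt .
\end{align*}
Differentiate this identity up to $n-1$ times in $\xi'$. On the right only
tangential derivatives of $G$ of order at most $n$ occur, and their norms in
$L_2(Q_s)$ are at most $c \, E_n$. So
$\|\lambda \, b \, u\|_{W^{n-1,2}(T_s)} \leq c \, E_n$.
Dividing by $b$ and using Step~1 completes the proof.
\end{proof}

We return to $\Omega$. For $u,v \in W^{1,2}(\Omega)$ and open
$U \subset \Ri^d$ define
\[
\gota_\lambda(u,v) = \int_\Omega \nabla u \cdot \nabla v + \lambda \int_\Gamma u \, v
\quad \mbox{and} \quad
\|u\|_{\lambda,U}^2 = \int_{\Omega \cap U} |\nabla u|^2
   + |\lambda| \int_{\Gamma \cap U} |u|^2 ,
\]
and write $\|u\|_\lambda = \|u\|_{\lambda,\Ri^d}$. The form $\gota_\lambda$ is
bilinear and symmetric. We call $u \in W^{1,2}(\Omega)$ a
{\bf $\lambda$-solution on $U$} if $\gota_\lambda(u,v) = 0$ for all
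$v \in C_c^\infty(U)$. Such a function is smooth on $\overline\Omega \cap U$,
as one sees by applying Theorem~\ref{treg} with $\psi = -\lambda \Tr u$ for
$n = 0,1,2,\ldots$ in turn.

From now on $m = \lfloor (d+3)/2 \rfloor$. Thus $m - 1 > \frac{d-1}{2}$ and
$2m+1 \leq d+4$.

\begin{prop} \label{plocal}
There is a $c > 0$ such that
\[
|\lambda \, u(x)| \leq c \, \sigma^{-m} \, R^{-d/2} \, \|u\|_{\lambda,B(x,R)}
\]
whenever $\lambda \in \Ci \setminus (-\infty,0]$, $x \in \Gamma$,
$0 < R \leq \diam\Omega$ and $u$ is a $\lambda$-solution on $B(x,R)$.
\end{prop}

\begin{proof}
Since $\Gamma$ is smooth and compact, there is an $r_0 \in (0,1]$ with the
following property. For each $x \in \Gamma$ there are Euclidean coordinates
with origin $x$ and a smooth function $\gamma$ with $\gamma(0) = 0$ such that,
for $\xi \in [-r_0,r_0]^d$, the point $(\xi',\xi_d + \gamma(\xi'))$ lies in
$\Omega$ if and only if $\xi_d > 0$. Moreover, every derivative of $\gamma$ is
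bounded uniformly in $x$. Set $r = \varepsilon R$ and
\[
\Phi(\xi) = \big( r\xi', \, r\xi_d + \gamma(r\xi') \big),
\]
where $\varepsilon > 0$ depends only on $\Omega$ and is so small that
$r \leq r_0$ and $\Phi([-1,1]^d) \subset B(x,R)$. The Jacobi matrix of $\Phi$
is $rL$, where $\det L = 1$. Let $A = (L^T L)^{-1}$ and
$b(\xi') = (1 + |(\nabla\gamma)(r\xi')|^2)^{1/2}$. Both are fixed smooth
functions of $(\nabla\gamma)(r\xi')$. So for each $n$ they satisfy the
conditions of Lemma~\ref{lflat} with an $M$ independent of $x$ and $R$.

Write $\tilde u = u \circ \Phi$, and similarly for $v$. If
$\tilde v \in C_c^\infty((-1,1)^d)$, then a change of variables gives
\[
0 = \gota_\lambda(u,v)
= r^{d-2} \Big( \int_{Q_1} A \nabla \tilde u \cdot \nabla \tilde v
     + r\lambda \int_{T_1} b \, \tilde u \, \tilde v \Big).
\]
Hence $\tilde u$ satisfies (\ref{eflat}) with parameter $r\lambda$. The same
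change of variables shows that, for this parameter,
$[\tilde u]_1 \leq c \, r^{1-d/2} \|u\|_{\lambda,B(x,R)}$.
Note that $\sigma(r\lambda) = \sigma(\lambda)$. Lemma~\ref{lflat} with $n = m$
and the Sobolev embedding in dimension $d-1$ yield
\[
|r\lambda \, \tilde u(0)|
\leq c \, \sigma^{-m} \, r^{1-d/2} \, \|u\|_{\lambda,B(x,R)} .
\]
Now divide by $r$.
\end{proof}

\section{Bounds for the resolvent and for $K_z$} \label{Spoisson}

Let $\lambda \in \Ci \setminus (-\infty,0]$. By (\ref{esector}) and the
Lax--Milgram lemma, every bounded linear functional $\ell$ on
$(W^{1,2}(\Omega), \|\cdot\|_\lambda)$ is of the form $\gota_\lambda(u,\cdot)$
for a unique $u \in W^{1,2}(\Omega)$, and
\begin{equation} \label{eLM}
\|u\|_\lambda \leq \sigma^{-1} \, \|\ell\| .
\end{equation}
If $\ell(v) = \int_\Gamma \varphi v$ with $\varphi \in L_2(\Gamma)$, then
$\Tr u = (\lambda + \cn)^{-1}\varphi$ by (\ref{edef}).

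We apply Proposition~\ref{plocal} twice, and gain a factor $|\lambda|^{-1}$
each time.

\begin{prop} \label{pres}
There is a $c > 0$ with the following property. Let $x_0, y_0 \in \Gamma$ be
distinct and $R = \frac14 |x_0 - y_0|$. Let $\psi, \varphi \in L_2(\Gamma)$
vanish outside $B(x_0,R)$ and $B(y_0,R)$, respectively. Then
\[
\Big| \int_\Gamma \psi \, (\lambda + \cn)^{-1} \varphi \Big|
\leq c \, \sigma^{-(d+4)} \, |\lambda|^{-2} \, R^{-d} \,
   \|\varphi\|_1 \, \|\psi\|_1
\]
for all $\lambda \in \Ci \setminus (-\infty,0]$.
\end{prop}

\begin{proof}
The balls $X = B(x_0,2R)$ and $Y = B(y_0,2R)$ are disjoint. Define first $u$
and then $w$ in $W^{1,2}(\Omega)$ by
\[
\gota_\lambda(u,v) = \int_\Gamma \varphi \, v
\quad \mbox{and} \quad
\gota_\lambda(w,v) = \int_{\Omega \cap X} \nabla \overline u \cdot \nabla v
   + |\lambda| \int_{\Gamma \cap X} \overline u \, v
\]
for all $v \in W^{1,2}(\Omega)$. Then $u$ is a $\lambda$-solution on $X$ and
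$w$ is a $\lambda$-solution on $Y$. So Proposition~\ref{plocal} gives
\begin{equation} \label{etwice}
\Big| \int_\Gamma \psi \, u \Big| \leq \Lambda \, \|\psi\|_1 \, \|u\|_{\lambda,X}
\quad \mbox{and} \quad
\Big| \int_\Gamma \varphi \, w \Big| \leq \Lambda \, \|\varphi\|_1 \, \|w\|_\lambda ,
\end{equation}
where $\Lambda = c \, \sigma^{-m} |\lambda|^{-1} R^{-d/2}$.
Furthermore, $\|w\|_\lambda \leq \sigma^{-1} \|u\|_{\lambda,X}$ by (\ref{eLM}).
By the symmetry of the form,
\[
\|u\|_{\lambda,X}^2 = \gota_\lambda(w,u) = \gota_\lambda(u,w)
= \int_\Gamma \varphi \, w
\leq \Lambda \, \sigma^{-1} \, \|\varphi\|_1 \, \|u\|_{\lambda,X} .
\]
Therefore $\|u\|_{\lambda,X} \leq \Lambda \, \sigma^{-1} \|\varphi\|_1$, and the
first inequality in (\ref{etwice}) becomes
$|\int_\Gamma \psi u| \leq \Lambda^2 \sigma^{-1} \|\varphi\|_1 \|\psi\|_1$.
This is the assertion, since $\Tr u = (\lambda + \cn)^{-1}\varphi$ and
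$2m+1 \leq d+4$.
\end{proof}

The main theorem now follows by Fourier inversion.

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}}]
Fix $z$ with $\RRe z > 0$, and let $x_0$, $y_0$, $R$, $\varphi$ and $\psi$ be
as in Proposition~\ref{pres}. Set
$h(t) = e^{-t} \int_\Gamma \psi \, S_{tz} \varphi$ for $t > 0$ and $h(t) = 0$
for $t \leq 0$. Then $h$ is integrable on $\Ri$ and continuous on
$(0,\infty)$. Its Fourier transform is
\[
\hat h(s) = \int_\Gamma \psi \, (1 + is + z\cn)^{-1} \varphi
= \frac1z \int_\Gamma \psi \, (\lambda + \cn)^{-1} \varphi ,
\qquad \mbox{where } \lambda = \frac{1+is}{z} .
\]
Since $|\arg\lambda| \leq \frac\pi2 + |\theta|$, one has
\[
\sigma(\lambda) \geq \cos \big( \tfrac\pi4 + \tfrac{|\theta|}{2} \big)
\geq \tfrac12 \sin \big( \tfrac\pi2 + |\theta| \big) = \tfrac12 \cos\theta .
\]
Proposition~\ref{pres} therefore gives
\[
|\hat h(s)| \leq c \, (\cos\theta)^{-(d+4)} \, \frac{|z|}{1+s^2} \, R^{-d} \,
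   \|\varphi\|_1 \, \|\psi\|_1 .
\]
In particular $\hat h$ is integrable, and
$|h(1)| \leq \frac{1}{2\pi} \|\hat h\|_1$. Let $\psi$ and $\varphi$ run through
approximate identities at $x_0$ and $y_0$. As $K_z$ is continuous, we obtain
\begin{equation} \label{eoff}
|K_z(x_0,y_0)| \leq c \, (\cos\theta)^{-(d+4)} \, |z| \, |x_0 - y_0|^{-d} .
\end{equation}
If $|x-y| \geq |z|$, then the theorem follows from (\ref{eoff}), because
$|z|^{-(d-1)} \leq (|z| \wedge 1)^{-(d-1)}$. If $|x-y| < |z|$, then it follows
from (\ref{ediag}), because
$\RRe z \wedge 1 \geq (|z| \wedge 1) \cos\theta$.
\end{proof}

\begin{rem} \label{rsharp}
Let $\Omega$ be the unit ball. The eigenvalues of $\cn$ are integers and
$K_t(x,y) = |\Gamma|^{-1} (1 - e^{-2t}) \, |e^{-t}x - y|^{-d}$ for $t > 0$.
For $z = t + 2\pi i$ this gives
$K_z(x,x) = K_t(x,x) \geq |\Gamma|^{-1} t^{-(d-1)}$, while
$\cos\theta \sim t/(2\pi)$ as $t \downarrow 0$. So the best exponent in
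Theorem~\ref{tmain} lies between $d-1$ and $d+4$.
\end{rem}

\section{Derivatives of the kernel}

The same argument bounds all derivatives of $K_z$.

\begin{thm} \label{tder}
Let $D$ and $D'$ be differential operators on $\Gamma$ with smooth real
coefficients, of order at most $k$ and $k'$. Put $N = k + k'$. Then there is
a $c > 0$ such that
\[
|D_x D'_y K_z(x,y)| \leq c \, (\cos\theta)^{-(d+4+N)} \,
  (|z| \wedge 1)^{-(d-1+N)} \Big( 1 + \frac{|x-y|}{|z|} \Big)^{-(d+N)}
\]
whenever $x,y \in \Gamma$ and $\RRe z > 0$, with $\theta = \arg z$.
\end{thm}

\begin{proof}
In the proof of Proposition~\ref{plocal} take $n = m+k$ and use the embedding
of $W^{m+k-1,2}$ into $C^k$. Since
$|(Du)(x)| \leq c \, R^{-k} \sum_{|\alpha| \leq k} |(\partial^\alpha \tilde u)(0)|$,
with tangential $\alpha$, this gives
\[
|\lambda \, (Du)(x)|
\leq c \, (\sigma R)^{-k} \, \sigma^{-m} \, R^{-d/2} \, \|u\|_{\lambda,B(x,R)} ,
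\]
and likewise for $D'$. In Section~\ref{Spoisson} take $\psi$ and $\varphi$
smooth, and use the formal transposes $D^t\psi$ and $(D')^t\varphi$ in their
place. The two integrals in (\ref{etwice}) become $\int_\Gamma \psi \, Du$ and
$\int_\Gamma \varphi \, D'w$. They obey the same bounds in terms of
$\|\psi\|_1$ and $\|\varphi\|_1$, with the extra factors $c \, (\sigma R)^{-k}$
and $c \, (\sigma R)^{-k'}$. The rest of the argument is unchanged, and
(\ref{eoff}) turns into
\[
|D_x D'_y K_z(x,y)|
\leq c \, (\cos\theta)^{-(d+4+N)} \, |z| \, |x-y|^{-(d+N)} .
\]
On the other hand, (\ref{ekernel}) and (\ref{eCk}) give
\[
|D_x D'_y K_z(x,y)| \leq \|D_x \kappa_x\|_2 \, \|D'_y \kappa_y\|_2
\leq c \, (\RRe z \wedge 1)^{-(d-1+N)} .
\]
Use the first bound if $|x-y| \geq |z|$ and the second one otherwise.
\end{proof}

Theorem~\ref{tder} implies Theorem~6.1 in \cite{EO1}, since
$(|z| \wedge 1)^{-p} \leq c_p \, |z|^{-p} e^{2|z|}$ for all $p \geq 0$.

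\section{Bounds for $K^V_t$}

As in \cite{EO1}, the case of a potential is reduced to $V = 0$ by
domination. We check the domination on the resolvents.

\begin{proof}[{\bf Proof of Theorem~\ref{tpot}}]
Let $\lambda > 0$ and $0 \leq \varphi \in L_2(\Gamma)$. Let
$u_V \in W^{1,2}(\Omega)$ be the solution of
\[
\gota_\lambda(u_V,v) + \int_\Omega V \, u_V \, v = \int_\Gamma \varphi \, v
\qquad (v \in W^{1,2}(\Omega)).
\]
It is real valued and $\Tr u_V = (\lambda + \cn_V)^{-1}\varphi$. Testing with
the negative part $u_V^-$ gives $\|u_V^-\|_\lambda^2 \leq 0$, so $u_V \geq 0$.
Let $u_0$ be the solution for the zero potential. Then
$\gota_\lambda(u_0 - u_V, v) = \int_\Omega V u_V v$ for all $v$, and testing
with $(u_0 - u_V)^-$ gives $u_V \leq u_0$. Thus
$0 \leq (\lambda + \cn_V)^{-1}\varphi \leq (\lambda + \cn)^{-1}\varphi$.
By the formula $e^{-t\cn_V}\varphi = \lim_n (I + \frac tn \cn_V)^{-n}\varphi$
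it follows that $0 \leq e^{-t\cn_V}\varphi \leq S_t \varphi$.

Hence $e^{-t\cn_V}$ is bounded from $L_1(\Gamma)$ into $L_\infty(\Gamma)$ and
has a kernel with $0 \leq K^V_t \leq K_t$ almost everywhere. For $t \leq 1$ the
required bound follows from Theorem~\ref{tmain}. For $t > 1$, domination and
self-adjointness give
\[
\|e^{-t\cn_V}\|_{1 \to \infty}
\leq \|S_{1/2}\|_{2 \to \infty}^2 \, \|e^{-(t-1)\cn_V}\|_{2 \to 2}
\leq c \, e^{-\lambda_1 t} ,
\]
which suffices because $|x-y|/t \leq \diam\Omega$. After a change of $K^V_t$
on a null set the bound holds everywhere.
\end{proof}

\end{document}
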